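\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\vt}[2]{\underset{C_{#2}}{\overset{-#1}{\circ}}}

\begin{document}

\title[A surface with $p_g=0$ and $K^2=3$ from twelve lines]
{A simply connected surface of general type with $p_g=0$ and $K^2=3$
 from twelve lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of H.~Park, J.~Park and D.~Shin that
simply connected minimal surfaces of general type with $p_g=0$ and $K^2=3$
exist. The example is a $\QQ$-Gorenstein smoothing of a surface built from
twelve lines on an arbitrary del Pezzo surface of degree four.
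\end{abstract}

\maketitle

\section{Introduction}

Simply connected surfaces of general type with $p_g=0$ are hard to construct.
The first one, due to Barlow~\cite{B}, has $K^2=1$. Y.~Lee and
J.~Park~\cite{LP} reached $K^2=2$ by contracting chains of curves on a
rational surface and smoothing the resulting singular points, and H.~Park,
J.~Park and D.~Shin~\cite{PPS} carried this method to $K^2=3$. In this
article we give a simpler proof of their main theorem.

\begin{theorem}[Park--Park--Shin]\label{main}
There is a minimal complex surface of general type which is simply connected
and has $p_g=0$ and $K^2=3$.
\end{theorem}

The constructions of~\cite{PPS}, and their systematic treatment by Lee and
Nakayama~\cite{LN}, begin with special pencils of cubics. In~\cite{PPS} one
determines the singular fibers of the elliptic fibration, proves a vanishing
theorem for twisted $1$-forms on it, carries the vanishing through the
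blow-ups, and transfers it to the singular surface. Other examples have been
found by computer. Reyes and Urz\'ua~\cite{RU} search for suitable chains in
blow-ups of configurations of rational curves, and Szab\'o~\cite[\S6]{Sz}
obtains surfaces as in Theorem~\ref{main} from covers of singular Godeaux
surfaces.

We begin instead with \emph{any} five points in $\PP^2$, no three collinear.
On their blow-up $Y$ we take the ten lines joining them and two of the
exceptional curves. After fourteen further blow-ups these twelve curves,
together with one new curve, form the two chains
\[
 [4]\qquad\text{and}\qquad[3,3,3,3,3,5,3,3,3,3,3,2].
\]
Our rational surface has the same Picard number as the smaller example
in~\cite{PPS}. The gain is in what has to be proved about it. There is no
elliptic fibration to analyze and no special position to arrange. The twelve
curves already have normal crossings on $Y$, where $-K_Y$ is ample, so a single
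residue sequence on $Y$ shows that the obstruction space is zero. The blow-ups
play no part in that argument. Moreover, the canonical class is positive on all
but one of the exceptional $(-1)$-curves for one common reason, and its
ampleness follows quickly. Minimality then needs neither the classification of
surfaces nor a theorem on deformations of nef divisors.

The overall strategy is that of Lee and Park. From~\cite{LP,PPS} we also take
the ideas of killing two meridians of coprime orders with a $(-1)$-curve, of
studying the obstruction with logarithmic sheaves, and of representing the
canonical class by an effective divisor on the configuration.
Lemma~\ref{log} is an elementary substitute for~\cite[Theorem~2]{LP}; compare
also~\cite[\S2]{LN}. The existence of examples with ample canonical class is
known from~\cite{RS}. Lines and conics were used in place of elliptic
fibrations by Mihajlovi\'c~\cite{Mi}, for rational blow-downs of smooth
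$4$-manifolds. Apart from standard facts on surfaces and their singularities,
our proof quotes only Wahl's local-to-global criterion,
Proposition~\ref{wahl}.

\section{$\QQ$-Gorenstein smoothing}

This section collects the general facts that we need. Let $C_1,\dots,C_r$ be
a chain of smooth rational curves on a smooth projective surface, with
$C_i^2=-b_i\le-2$, and write
\[
 \frac mq=[b_1,\dots,b_r]=b_1-\frac1{[b_2,\dots,b_r]}
\]
in lowest terms. The chain contracts to the cyclic quotient singularity
$\frac1m(1,q)$ \cite[III.5]{BHPV}. This singularity is rational, and the
surface obtained by contracting disjoint chains is projective~\cite{A}. The
link of the singularity is a lens space. Its fundamental group has order $m$
and is generated by a meridian $\gamma_1$ of $C_1$. Meridians of the other
curves are given by
\begin{equation}\label{meridians}
 \gamma_2=\gamma_1^{b_1},\qquad
 \gamma_{i+1}=\gamma_i^{b_i}\gamma_{i-1}^{-1}\quad(2\le i<r);
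\end{equation}
see~\cite{Mu}.

\medskip
\noindent\textbf{Definition.} A \emph{Wahl singularity} is a singularity
$\frac1{n^2}(1,na-1)$, where $0<a<n$ and $\gcd(a,n)=1$.
\medskip

Putting $u=x^n$, $v=y^n$, $w=xy$ identifies a Wahl singularity with the fiber
$t=0$ of the smoothing
\begin{equation}\label{local}
 \{uv=w^n+t\}/\mu_n,\qquad
 \zeta\cdot(u,v,w)=(\zeta u,\zeta^{-1}v,\zeta^aw)
\end{equation}
of \cite[5.9.1]{W}. The total space is $\CC^3/\mu_n$, so its canonical divisor
is $\QQ$-Cartier. In other words, the smoothing is \emph{$\QQ$-Gorenstein}.
Write $T_X=\mathcal{H}om(\Omega^1_X,\cO_X)$.

\begin{proposition}[{\cite[Proposition~6.4]{W}; see also \cite{Ma}}]
\label{wahl}
Let $X$ be a normal projective surface with $H^2(X,T_X)=0$. Any choice of
one-parameter deformations of its singular points is induced by a proper flat
deformation $\cX\to\Delta$ of $X$ over a small disk.
\end{proposition}

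We use it through the following standard consequence.

\begin{proposition}\label{criterion}
Let $X$ be a normal projective rational surface with only Wahl singularities,
and let $X^0$ be its smooth locus. Suppose that
\[
 \pi_1(X^0)=1,\qquad H^2(X,T_X)=0,\qquad K_X\text{ is ample}.
\]
Then $X$ deforms to a smooth simply connected surface $X_t$ with $K_{X_t}$
ample, $p_g(X_t)=0$ and $K_{X_t}^2=K_X^2$.
\end{proposition}

\begin{proof}
Let $\cX\to\Delta$ induce \eqref{local} at each singular point, and let
$t\neq0$ be small, so that $X_t$ is smooth. A multiple of $K_{\cX/\Delta}$ is
a line bundle, and it restricts to the same multiple of the canonical class on
every fiber. Hence $K_{X_t}^2=K_X^2$, and $K_{X_t}$ is ample because ampleness
is an open condition. Since $X$ is rational with rational singularities,
$H^2(X,\cO_X)=0$. Semicontinuity gives $p_g(X_t)=0$.

Let $W\subset X$ be the complement of small open conical neighborhoods of the
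singular points. It is a deformation retract of $X^0$. Topologically, $X_t$ is
obtained by gluing to $W$ the Milnor fibers $M$ of the
smoothings~\eqref{local}. Each $M$ is the quotient of the Milnor fiber of
$uv=w^n$ by a free action of $\mu_n$, and the latter Milnor fiber is simply
connected with connected boundary. So $\partial M$ has connected preimage in
the universal cover of $M$, which means that $\pi_1(\partial M)\to\pi_1(M)$ is
onto. By van Kampen's theorem, $\pi_1(X_t)$ is a quotient of $\pi_1(W)=1$.
\end{proof}

The next three sections construct $X$ and verify the three hypotheses in turn.

\section{The main construction}

Let $Y$ be the blow-up of $\PP^2$ at five points $p_1,\dots,p_5$, no three
collinear. It is a del Pezzo surface: $-K_Y$ is ample and effective, and
$K_Y^2=4$. Let $E_i$ be the exceptional curve over $p_i$, and let $L_{ij}$
$(i<j)$ be the proper transform of the line $p_ip_j$. Put
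\[
 D=E_1+E_2+\sum_{i<j}L_{ij}.
\]
All twelve components are $(-1)$-curves. The only nonzero intersection numbers
between distinct components are
\[
 L_{ij}\cdot L_{kl}=1\ \text{ if }\{i,j\}\cap\{k,l\}=\emptyset,
 \qquad
 E_i\cdot L_{jk}=1\ \text{ if }i\in\{j,k\}.
\]
In particular no three components meet pairwise. Thus $D$ is a simple normal
crossing divisor, with $15+8=23$ nodes. Number its components as follows.
\[
\begin{array}{c|c|ccccccccccc}
 i&0&1&2&3&4&5&6&7&8&9&10&11\\ \hline
 D_i&L_{45}&L_{35}&L_{14}&L_{23}&L_{15}&E_1&L_{12}&E_2&L_{24}&L_{13}
    &L_{25}&L_{34}
\end{array}
\]
Ten of the nodes are the points $D_i\cap D_{i+1}$ with $1\le i\le10$. The other
thirteen are the points $D_i\cap D_j$ with $(i,j)$ in the list
\begin{equation}\label{pairs}
\begin{gathered}
 (0,3),\ (0,6),\ (0,9),\ (1,6),\ (1,8),\ (2,5),\ (2,10),\\
 (3,7),\ (4,8),\ (4,11),\ (5,9),\ (6,11),\ (7,10).
\end{gathered}
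\end{equation}
The indices $0$ and $6$ occur three times in this list, and every other index
occurs twice.

\subsection*{Construction}
Blow up the thirteen nodes \eqref{pairs}. Then blow up the point where the
exceptional curve over $D_6\cap D_{11}$ meets the proper transform of $D_6$.
This gives a surface $\pi\colon Z\to Y$ with $K_Z^2=4-14=-10$.

For $0\le i\le11$ let $C_i\subset Z$ be the proper transform of $D_i$. Let
$C_{12}$ be the proper transform of the first exceptional curve over
$D_6\cap D_{11}$, and put $b_i=-C_i^2$. These curves form two disjoint chains:
\[
 \vt40\qquad\qquad
 \vt31-\vt32-\vt33-\vt34-\vt35-\vt56-\vt37-\vt38-\vt39
 -\vt3{10}-\vt3{11}-\vt2{12}.
\]
The exceptional curves of $\pi$ other than $C_{12}$ are thirteen $(-1)$-curves
$e_{i,j}$, indexed by the list \eqref{pairs} with $(6,11)$ replaced by
$(6,12)$. The curve $e_{i,j}$ meets each of $C_i$ and $C_j$ transversally in
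one point, and it meets no other $C_k$.

Let $f\colon Z\to X$ be the contraction of the two chains. We have
\[
 [4]=\frac{2^2}{2\cdot1-1},\qquad
 [3,3,3,3,3,5,3,3,3,3,3,2]=\frac{142129}{54287}
 =\frac{377^2}{377\cdot144-1}.
\]
So $X$ is a projective rational surface with two Wahl singularities. Its smooth
locus is $X^0=Z\setminus\bigcup_{i=0}^{12}C_i$.

\begin{theorem}\label{pi1}
The surface $X^0$ is simply connected.
\end{theorem}

\begin{proof}
Since $Z$ is simply connected, $\pi_1(X^0)$ is normally generated by meridians
$\gamma_i$ of the curves $C_i$. In the links of the two singular points,
$\gamma_0$ has order $4$, and $\gamma_1,\dots,\gamma_{12}$ lie in a cyclic
group of order $377^2$ generated by $\gamma_1$. By \eqref{meridians} we have
$\gamma_3=\gamma_1^8$, so $\gamma_3$ also generates this group.

Now $e_{0,3}\cap X^0$ is a twice punctured sphere, so $\gamma_3$ is conjugate
to $\gamma_0^{\pm1}$ in $\pi_1(X^0)$. Their common order there divides both $4$
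and $377^2$. Hence both are trivial in $\pi_1(X^0)$, and so are all the
$\gamma_i$.
\end{proof}

\section{Existence of smoothing}

We show that $H^2(X,T_X)=0$ by regarding elements of the dual space as tensors
on $Y$. The first step is local.

\begin{lemma}\label{log}
Let $\theta$ be a section of $\Omega^1\otimes\Omega^2$ over $X^0$. At a general
point of each $C_i$, it extends to a section of
$\Omega^1_Z(\log C_i)\otimes\Omega^2_Z$.
\end{lemma}

\begin{proof}
Write the germ of $X$ at $f(C_i)$ as $\CC^2/\mu_m$, with $\mu_m$ acting
diagonally in coordinates $x,y$. By Hartogs' theorem, the pull-back of $\theta$
extends over the origin to an invariant holomorphic tensor
\[
 (g\,dx+h\,dy)\otimes(dx\wedge dy)
 =\Bigl(x^2yg\,\frac{dx}x+xy^2h\,\frac{dy}y\Bigr)
  \otimes\Bigl(\frac{dx}x\wedge\frac{dy}y\Bigr).
\]
The forms $dx/x$ and $dy/y$ are invariant, hence so are the coefficients
$x^2yg$ and $xy^2h$. These vanish at the origin, so they define holomorphic
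functions on $Z$ near $C_i$ which vanish on $C_i$.

The functions $x^m$ and $y^m$ are also holomorphic near $C_i$. Therefore
$dx/x=\frac1m\,d\log x^m$ and $dy/y=\frac1m\,d\log y^m$ are sections of
$\Omega^1_Z(\log C_i)$ at a general point of $C_i$. Their wedge product has at
most a simple pole along $C_i$, and the coefficients cancel this pole.
\end{proof}

\begin{theorem}\label{unobstructed}
We have $H^2(X,T_X)=0$. In particular, $X$ has a $\QQ$-Gorenstein smoothing.
\end{theorem}

\begin{proof}
By Serre duality, $H^2(X,T_X)$ is dual to $\operatorname{Hom}(T_X,\omega_X)$.
As $\omega_X$ is torsion free, an element of this space is determined by its
restriction $\theta\in H^0(X^0,\Omega^1\otimes\Omega^2)$.

Regard $\theta$ as a rational section of the vector bundle
$\Omega^1_Y(\log D)(K_Y)$ on $Y$. It is regular on $Y\setminus D$, which is an
open subset of $X^0$. By Lemma~\ref{log} it is regular at a general point of
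each $D_i$. So it has no polar divisor, and it is a global section. Consider the
residue sequence
\[
 0\to\Omega^1_Y(K_Y)\to\Omega^1_Y(\log D)(K_Y)\to
 \bigoplus_{i=0}^{11}\cO_{D_i}(K_Y)\to0.
\]
The right-hand term has no nonzero sections, because $K_Y\cdot D_i=-1$. Neither
has the left-hand term, because $-K_Y$ is effective and $H^0(Y,\Omega^1_Y)=0$.
Hence $\theta=0$.
\end{proof}

\section{Properties of $X_t$}

It remains to study $K_X$. Write
\[
 f^*K_X=K_Z+\sum_{i=0}^{12}c_iC_i .
\]
The coefficients are determined by the equations $f^*K_X\cdot C_i=0$, in which
$K_Z\cdot C_i=b_i-2$. Thus $c_0=\frac12$. For $i\ge1$ put $c_i=1-a_i/377$. The
equations then say that $b_ia_i$ is the sum of the two neighbors of $a_i$ in
the sequence $377,a_1,\dots,a_{12},377$. The solution consists of Fibonacci
numbers:
\[
\begin{array}{c|cccccccccccc}
 i  &1&2&3&4&5&6&7&8&9&10&11&12\\ \hline
 b_i&3&3&3&3&3&5&3&3&3&3&3&2\\
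 a_i&144&55&21&8&3&1&2&5&13&34&89&233
\end{array}
\]
In particular all the $c_i$ are positive, and
\begin{equation}\label{half}
 c_0=\tfrac12,\qquad c_i>\tfrac12\quad(1\le i\le11),\qquad c_6+c_{12}>1.
\end{equation}

\begin{proposition}\label{ample}
The divisor $K_X$ is ample, and $K_X^2=3$.
\end{proposition}

\begin{proof}
The table gives $\sum_{i\ge1}(b_i-2)=13$ and $\sum_{i\ge1}a_i(b_i-2)=377$.
Therefore
\[
 K_X^2=K_Z\cdot f^*K_X=K_Z^2+\sum_{i=0}^{12}c_i(b_i-2)=-10+1+(13-1)=3.
\]
By the Nakai--Moishezon criterion, it now suffices to show that
$f^*K_X\cdot\Gamma>0$ for every irreducible curve $\Gamma\subset Z$ other than
the $C_i$.

If $\Gamma\subset\pi^{-1}(D)$, then $\Gamma$ is one of the curves $e_{i,j}$,
and \eqref{half} gives
\[
 f^*K_X\cdot e_{i,j}=c_i+c_j-1>0.
\]

For the other curves, consider the $\QQ$-divisor
\[
 B=\frac12(E_1+E_2)+\frac38\sum_{i\le2,\ i<j}L_{ij}
   +\frac18(L_{34}+L_{35}+L_{45})
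\]
on $Y$, whose support is $D$. Let $H$ be the class of a line. Substituting
$L_{ij}\equiv H-E_i-E_j$ gives $B\equiv3H-\sum_{i=1}^5E_i\equiv-K_Y$. At each
of the fourteen centers of $\pi$, the proper transform of $B$ has multiplicity
$\nu\le\frac12+\frac38<1$. Blowing up such a center replaces $K+B$ by its
pull-back plus $1-\nu$ times the new exceptional curve. Hence the proper
transform $\widetilde B\subset Z$ satisfies $K_Z+\widetilde B\equiv G$, where
$G$ is a combination of all the exceptional curves of $\pi$ with positive
coefficients. By \eqref{half}, each $c_i$ exceeds the coefficient of $C_i$ in
$\widetilde B$. So the right-hand side of
\[
 f^*K_X\equiv G+\Bigl(\sum_{i=0}^{12}c_iC_i-\widetilde B\Bigr)
\]
is effective, and its support is the whole of $\pi^{-1}(D)$.

Now let $\Gamma\not\subset\pi^{-1}(D)$. The curve $\pi(\Gamma)$ meets $D$,
because $B$ is ample. Thus $\Gamma$ meets $\pi^{-1}(D)$ without being contained
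in it, and $f^*K_X\cdot\Gamma>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{pi1}, Theorem~\ref{unobstructed} and Proposition~\ref{ample},
the surface $X$ satisfies the hypotheses of Proposition~\ref{criterion}. We
obtain a smooth simply connected surface $X_t$ with $p_g=0$ and $K^2=3$. Its
canonical class is ample, so it is projective, minimal and of general type.
\end{proof}

\end{document}
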